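\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[De Jong's formula for the hyperelliptic discriminant]{An elementary proof
of de Jong's formula for the hyperelliptic discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G20, secondary 14H55, 14G40}
\keywords{Discriminants, hyperelliptic curves, semistable curves, Weierstrass
points.}

\begin{abstract}
For a semistable hyperelliptic curve over a discrete valuation ring, R.~de Jong
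expressed the valuation of the hyperelliptic discriminant through the number of
nodes and intersection numbers attached to the Weierstrass points. His proof
compares sections of Deligne pairings on the moduli stack of stable hyperelliptic
curves over $\zz$. We prove the formula in the same generality, residue
characteristic~$2$ included, by a computation on the given surface and its
quotient by the hyperelliptic involution. The tools are adjunction, the Hurwitz
formula, and Riemann--Roch on the projective line.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Fix a discrete valuation ring $R$ whose residue field $k$ is perfect and whose
fraction field $K$ has characteristic different from~$2$, and put $S=\Spec R$. The
characteristic of $k$ may be~$2$. Consider a hyperelliptic curve $C/K$ of genus
$g\geq 2$ with semistable reduction. We write $X$ for its minimal regular model and
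$\omega$ for the relative dualising sheaf of $X/S$.

Two integers measure the degeneration of $X$. The first is the valuation $\delta$
of the Mumford discriminant. As for any semistable curve, it is the number of nodes
of the geometric special fiber (\cite[Theorem 5.10]{mu}, cf.\
\cite[Section 1]{dJ09}), and we use it only in this form. The second is the
valuation $d$ of the hyperelliptic discriminant
\[ \Lambda=\left(2^{-(4g+4)}\disc f\right)^g\cdot
\left(\frac{\dd x}{y}\wedge\ldots\wedge\frac{x^{g-1}\dd x}{y}\right)^{\otimes 8g+4} \]
with respect to the lattice $(\det H^0(X,\omega))^{\otimes 8g+4}$. Here $y^2=f(x)$
is any equation of $C$ with $\deg f=2g+2$.

These integers have often been compared. Liu \cite{liu} treats genus two by means of
the quotient by the hyperelliptic involution. The identity of Cornalba and Harris
\cite{ch} writes $d$ as a weighted count of nodes. Kausz \cite{ka} proved it with
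explicit models when $2$ is a unit in $R$, while Maugeais \cite{ma} and Yamaki
\cite{ya} reached residue characteristic~$2$ through moduli spaces.

The subject of this note is a formula of de Jong \cite[Theorem 1.1]{dJ09}, which
involves two kinds of vertical divisors. For a section $P$ of $X/S$, the vertical
$\qq$-divisor $\Phi_P$ is characterised by $(P,\Phi_P)=0$ and by the vanishing of
the degree of $(2g-2)P-\omega+\Phi_P$ on all components of the geometric special
fiber. The Wronskian of $g$ differentials $f_1\dd z,\ldots,f_g\dd z$ is
$\det(\partial^{i-1}f_j)\,(\dd z)^{\otimes g(g+1)/2}$, where $\partial^i$ is the
$i$-th Hasse derivative with respect to a local coordinate $z$; it does not depend
on $z$. The Wronskian of an $R$-basis of $H^0(X,\omega)$ is a section of
$\omega^{\otimes g(g+1)/2}$, and $E$ denotes the vertical part of its divisor.

\begin{thm}[de Jong] \label{main}
If the Weierstrass points of $C$ are $K$-rational, and $P_1,\ldots,P_{2g+2}$ are
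the corresponding sections of $X/S$, then
\[ (3g-1)\,d=-\frac12\sum_{i=1}^{2g+2}\Phi_{P_i}^2+(2g-1)(g+1)\,\delta
+4\,(E,\omega)\,. \]
\end{thm}

The proof in \cite{dJ09} constructs a section of a Deligne pairing over a general
base, and transports it by the functorial form of Mumford's isomorphism. The result
is identified with a power of $\Lambda$ on the stack of stable hyperelliptic curves
over $\zz$, using the theorem \cite[Proposition 7.3]{dJ07} that $\pm1$ are the only
units on the locus of smooth curves. One then specialises, and passes from the
stable to the regular model.

Our proof needs none of these steps, nor the Cornalba--Harris identity. After
blowing up the nodes fixed by the involution, $X$ becomes a flat double cover of a
blow-up of $\pp^1_R$. This determines the intersection numbers of the canonical
divisor and the fixed divisor $G$, and the theorem is a linear combination of the
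resulting relations. In residue characteristic~$2$ the divisor $G$ may have vertical
components. We never have to find them, because $\omega(G)$ has degree zero on each
of them (Lemma \ref{adjunction}). Thus one argument serves for all residue
characteristics.

Several of the ideas have earlier sources. Blowing up isolated fixed points and
applying double cover formulas is the classical approach to complex hyperelliptic
fibrations; see \cite[V.22]{bhpv} and \cite{xi}. The argument for the regularity of
the quotient is the order two case of a criterion of Kir\'aly and L\"utkebohmert
\cite{kl}. Lemma \ref{adjunction} is close to the balancing condition for the
different in \cite{ctt}, \cite{bt} and, for smooth $X$, to \cite[Section 4]{dJ07}.
Proposition \ref{noether} is a numerical counterpart of the explicit Mumford
isomorphism of \cite{dJ07}. The way in which $\Phi_P$ and the Wronskian are combined
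in Section \ref{proof} follows \cite{dJ09}. We prove what we need of all this, and
assume only the basic theory of regular fibered surfaces
\cite[Chapters 8--10]{liubook}.

No term in Theorem \ref{main} changes on passing to the completed strict
henselisation of $R$. From now on, therefore, $R$ is complete, $k$ is algebraically
closed, and the Weierstrass points are rational. We denote by $t$ a uniformiser, by
$v$ the valuation with $v(t)=1$, and by $X_k$ the special fiber. The divisor of a
differential on a model is its divisor as a rational section of the relative
dualising sheaf.

\section{The hyperelliptic involution} \label{involution}

By minimality the hyperelliptic involution $\sigma$ acts on $X$. For a function $b$
put $\tau b=b-\sigma b$. The ideal $I$ of the fixed point scheme is generated by the
$\tau b$. It is enough to let $b$ run through generators of the $R$-algebra in
question, or through topological generators in a completed local ring. Thus
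$I=(\tau z)$ at a fixed point where $X/S$ is smooth with local coordinate $z$.

Let $G$ be the largest effective divisor contained in the fixed point scheme. Since
$2\neq0$ in $K$, the involution acts by $-1$ on the tangent space of $C$ at each
Weierstrass point. Hence
\[ G=P_1+\cdots+P_{2g+2}+G_0 \]
with $G_0$ effective and vertical.

\begin{lem} \label{node}
Let $R[[u,w]]/(uw-t)$ be the completed local ring at a node fixed by $\sigma$. Then
$\sigma u=\varepsilon u$ and $\sigma w=\varepsilon^{-1}w$ for a unit $\varepsilon$
with $1+\varepsilon\in(u,w)$. In particular $I=(1-\varepsilon)\cdot(u,w)$, and
$1-\varepsilon=\tau u/u$ is a local equation of $G$.
\end{lem}

\begin{proof}
Suppose that $\sigma$ exchanges the branches. Then $u$ and $\sigma u$ generate the
maximal ideal, so $I=(u-\sigma u)$. This function vanishes identically on neither
branch, so some $P_i$ passes through the node. That is impossible for a section of a
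regular model. Hence $\sigma u=\varepsilon u$ for a unit $\varepsilon$, and
$\sigma w=\varepsilon^{-1}w$ because $uw=t$. If $1+\varepsilon$ were a unit, the
invariant elements $u+\sigma u$ and $w+\sigma w$ would generate the maximal ideal,
and $\sigma$ would be trivial.
\end{proof}

\begin{lem} \label{adjunction}
\textup{(a)} Each component $\Gamma$ of $G_0$ satisfies $(\Gamma,G+\omega)=0$.

\textup{(b)} If a rational differential $\xi$ on $C$ has a simple pole at $P_i$ with
residue $r$, then
\[ (P_i,P_i+\dv\xi)=v(r)\,,\qquad (P_i,G+\dv\xi)=v(2r)\,. \]
\end{lem}

\begin{proof}
(a) We have $\tau(bb')=b\,\tau b'+b'\,\tau b-\tau b\,\tau b'$, and the values of
$\tau$ lie in $O_X(-G)\subset O_X(-\Gamma)$. So $\tau$ induces an $R$-derivation
$O_X\to O_X(-G)|_\Gamma$. Thus $\dd b\mapsto\tau b$ defines a rational map from
$\omega$ to $O_X(-G)$ on the normalisation of $\Gamma$. It takes a generator to a
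generator everywhere: $\dd z\mapsto\tau z$ at a smooth point of $X/S$, and
$\dd u/u\mapsto\tau u/u$ on the branch $w=0$ of a node. The two line bundles
therefore have the same degree.

(b) Choose a local coordinate $z$ on $X$ that cuts out $P_i$. Along $P_i$, the
sheaves $\omega(P_i)$ and $\omega(G)$ are generated by $\dd z/z$ and $\dd z/\tau z$,
whose residues are $1$ and $1/2$. Dividing $\xi$ by these generators gives local
equations of $P_i+\dv\xi$ and $G+\dv\xi$, with values $r$ and $2r$ at $P_i$.
\end{proof}

Let $m$ be the number of fixed nodes, let $\tX\to X$ be the blow-up of these points,
and let $\Theta$ be the sum of the exceptional curves. A divisor on $X$ and its
total transform will have the same name. Taking total transforms preserves
intersection numbers, $\Theta$ is orthogonal to all total transforms, and
$\Theta^2=-m$. The involution lifts to the projective $R$-scheme $\tX$. Let
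$\pi\colon\tX\to Y=\tX/\langle\sigma\rangle$ be the quotient.

\begin{prop} \label{quotient}
\textup{(a)} Locally on $Y$ one has $\pi_*O_{\tX}=O_Y\oplus O_Yz$, for a function $z$
such that $\tau z$ is an equation of $G+\Theta$.

\textup{(b)} The surface $Y$ arises from $\pp^1_R$ by $n=(\delta+3m)/2$ successive
blow-ups of closed points.
\end{prop}

\begin{proof}
(a) The fixed point scheme of $\tX$ is the divisor $G+\Theta$. This is clear away
from $\Theta$. On the chart above a fixed node obtained by adjoining $w/u$, the
equation $u$ of $\Theta$ divides both $w$ and $1+\varepsilon$. Hence $\tau w$ and
$\tau(w/u)=(1-\varepsilon^{-2})\,w/u$ are multiples of $\tau u=(1-\varepsilon)u$, as
required. The other chart is symmetric.

Near a given fiber of $\pi$ we can now find $z$ such that $\tau z$ is an equation of
$G+\Theta$. If the fiber is one point this follows from Nakayama's lemma, and
otherwise we take $z$ with distinct values at the two points. For every regular
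function $b$, the functions $c=\tau b/\tau z$ and $b-cz$ are regular and invariant.
So $1,z$ is a basis.

(b) By (a) the map $\pi$ is faithfully flat, so $Y$ is regular
\cite[Theorem 23.7]{mat}. Any regular proper model of $\pp^1_K$ is an iterated
blow-up of $\pp^1_R$. Indeed, the special fiber has canonical degree $-2$, so while
it is reducible it has a component that can be contracted by Castelnuovo's criterion
\cite[Section 9.3.1]{liubook}. Once irreducible, it is reduced because there is a
section, and so it is $\pp^1_k$.

Call the singular points of a reduced special fiber \emph{crossings}. Each blow-up
adds one, so $Y$ has $n$ crossings, and they are the points lying on two components.
We claim that a closed point $q$ of $\tX$ is a crossing exactly when $\pi(q)$ is. If
$q$ is not fixed, this holds because $\pi$ is \'etale at $q$. If $q$ is fixed, the
components through $\pi(q)$ correspond to the $\sigma$-orbits of components through
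$q$. There are two orbits if $q$ is a crossing, as exactly one of its branches then
lies in $\Theta$, and there is one otherwise. This proves the claim. Now $\tX$ has
$\delta-m$ crossings outside $\Theta$, exchanged in pairs, and $2m$ crossings on
$\Theta$, all fixed by Lemma \ref{node}. Thus $n=(\delta-m)/2+2m$.
\end{proof}

\section{Intersection numbers}

\subsection{Preliminaries} \label{prelim}

Fix a morphism $Y\to\pp^1_R$ as in Proposition \ref{quotient}. By Hensel's lemma $C$
has a rational point that is not a Weierstrass point. Choose the coordinate $x$ of
$\pp^1_R$ so that this point lies above $\infty$. Then $C$ has an equation
\[ y^2=f(x)=\prod_{i=1}^{2g+2}(x-a_i)\,,\qquad a_i=x(P_i)\in K\,. \]
Put $\eta=\dd x/y$, and let $\ell$ be the valuation of
$\eta\wedge x\eta\wedge\ldots\wedge x^{g-1}\eta$ with respect to
$\det H^0(X,\omega)$. With $\nu_i=v(f'(a_i)/4)$ and $\nu=\sum_i\nu_i$, the
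definition of $d$ reads
\begin{equation} \label{defd}
d=g\nu+(8g+4)\ell\,.
\end{equation}

Let $H_Y$ be the pullback to $Y$ of the section $\infty$, and let $H=\pi^*H_Y$. Call
a $\qq$-divisor on $\tX$ \emph{standard} if it has the form $cH+V$ with $V$ vertical.
Intersection numbers are defined for divisors without a common horizontal component,
and we extend them bilinearly by the convention $H^2=0$. Explicitly, if $D'$ avoids
the poles of $x$ on $C$, then
\[ (c'H+D',\,cH+V)=c'(H,V)+(D',cH+V)\,. \]
On standard divisors this is a symmetric bilinear form. We make the same convention
$H_Y^2=0$ on $Y$. By the projection formula, $\pi^*$ doubles intersection numbers.

For $a\in K$ and $D$ standard we have
\begin{equation} \label{principal}
(\dv(x-a),D)=0\,,\qquad\text{and hence}\qquad(\dv y,D)=0\,.
\end{equation}
This is clear for vertical $D$. For $D=H$ we may compute on $\pp^1_R$. There the
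divisor $\dv(x-a)+\infty$ has the equation $(x-a)/x$ along $\infty$, and this
function has value~$1$ at $\infty$.

The following divisors on $X$ become standard on $\tX$, with $c=g-1$, $g+1$ and
$1/2$ respectively:
\[ \kappa=\dv_X\eta\,,\qquad\gamma=G-\dv y\,,\qquad p_i=P_i-\tfrac12\dv(x-a_i)\,. \]
The differential $\xi=\eta/y=\dd x/f(x)$ has a simple pole at $P_i$ with residue
$2/f'(a_i)$. On $X$ we have
\[ \gamma+\kappa=G+\dv\xi\,,\qquad
p_i+\kappa=P_i+\dv\xi+\tfrac12\dv\frac{f(x)}{x-a_i}\,. \]
So \eqref{principal} and Lemma \ref{adjunction} give
\begin{align}
(\gamma,\gamma+\kappa)&=(G,G+\dv\xi)=\sum_i v\bigl(4/f'(a_i)\bigr)=-\nu\,,
\label{adjG}\\
(p_i,p_i+\kappa)&=(P_i,p_i+\kappa)
=v\bigl(2/f'(a_i)\bigr)+\tfrac12v\bigl(f'(a_i)\bigr)=-\tfrac12\nu_i\,. \label{adjP}
\end{align}

\subsection{A local Noether formula}

The double cover $\pi$ supplies two more relations between $\kappa$ and $\gamma$.
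Eliminating $\gamma$ leaves the following.

\begin{prop} \label{noether}
One has $\kappa^2+\delta=12\ell+\nu$.
\end{prop}

\begin{proof}
The divisor of $\dd x$ on $Y$ is $\kappa_Y=-2H_Y+e_1+\cdots+e_n$, where the $e_j$ are
the total transforms of the exceptional curves of the $n$ blow-ups. They have square
$-1$, and are orthogonal to each other and to $H_Y$. So $\kappa_Y^2=-n$ and
$(H_Y,\kappa_Y)=0$. By Proposition \ref{quotient}(a) the different of $\pi$ is
generated by $z-\sigma z$, so its divisor is $G+\Theta$. The divisor of $\dd x=y\eta$
on $\tX$ is $\dv y+\kappa+\Theta$, and by the Hurwitz formula it is also
$\pi^*\kappa_Y+G+\Theta$. Hence $\pi^*\kappa_Y=\kappa-\gamma$, and
\begin{equation} \label{hurwitz}
(\kappa-\gamma)^2=-2n=-\delta-3m\,.
\end{equation}

Next we compute $\ell$. The invariant functions $\tau z/y$ are local equations of a
divisor $L$ on $Y$ with $\pi^*L=\gamma+\Theta$. The map $b\mapsto\tau b/y$ sends
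$\pi_*O_{\tX}$ onto $O_Y(-L)$, with kernel $O_Y$. Put $M=\kappa_Y+L$. Then
$\pi^*M=\kappa+\Theta$ is the divisor of $\eta$ on $\tX$, so twisting by $M$ gives an
exact sequence
\[ 0\longrightarrow O_Y(M)\xrightarrow{\ \cdot\eta\ }\pi_*\omega_{\tX/S}
\longrightarrow\omega_{Y/S}\longrightarrow0\,. \]
Here $H^0(Y,\omega_{Y/S})=0$, and blowing up closed points does not change the
cohomology of the dualising sheaf. Hence $H^0(Y,M)\cdot\eta=H^0(X,\omega)$, and
$H^1(Y,M)$ embeds in $H^1(X,\omega)\cong R$. As $M$ has degree $g-1$ on $\pp^1_K$, the
module $H^1(Y,M)$ is torsion, and so it is zero.

For any divisor $D=(g-1)H_Y+V$ on $Y$, with $V$ vertical with integer coefficients,
$H^0(Y,D)$ is a lattice in the space of polynomials in $x$ of degree less than $g$.
Let $\ell(D)$ be the valuation of $1\wedge x\wedge\ldots\wedge x^{g-1}$ with respect
to its determinant. We claim that
\begin{equation} \label{rr}
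\ell(D)-\length H^1(Y,D)=\tfrac12(D,D-\kappa_Y)\,.
\end{equation}
For $V=0$ the cohomology is that of $O(g-1)$ on $\pp^1_R$, and both sides vanish. Let
$\Gamma\cong\pp^1_k$ be a component of the special fiber of $Y$. On passing from
$D-\Gamma$ to $D$, the left hand side increases by
$\chi(O_Y(D)|_\Gamma)=(D,\Gamma)+1$, by the long exact cohomology sequence. So does
the right hand side, since $(\Gamma,\Gamma+\kappa_Y)=-2$. This proves \eqref{rr}.
Taking $D=M$ we find
\begin{equation} \label{hodge}
4\ell=2(M,L)=(\kappa+\Theta,\gamma+\Theta)=(\kappa,\gamma)-m\,.
\end{equation}

Finally, by \eqref{hurwitz}, \eqref{hodge} and \eqref{adjG},
\[ \kappa^2=(\kappa-\gamma)^2+3(\kappa,\gamma)-(\gamma,\gamma+\kappa)
=(-\delta-3m)+(12\ell+3m)+\nu\,. \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{proof}

Put $p=\sum_ip_i=\sum_iP_i-\dv y$. The divisor $\kappa-(2g-2)p_i$ is vertical, and
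has the same degree as $\Phi_{P_i}$ on every component of $X_k$. The two divisors
therefore have the same square. By \eqref{adjP} this gives
\[ \Phi_{P_i}^2=\kappa^2-4g(g-1)(\kappa,p_i)-2(g-1)^2\nu_i\,, \]
and after summation
\begin{equation} \label{phi}
-\frac12\sum_i\Phi_{P_i}^2=-(g+1)\kappa^2+2g(g-1)(\kappa,p)+(g-1)^2\nu\,.
\end{equation}

The matrix of Hasse derivatives of $1,x,\ldots,x^{g-1}$ with respect to $x$ is
triangular with ones on the diagonal. By the Leibniz rule, the Wronskian of
$\eta,x\eta,\ldots,x^{g-1}\eta$ is thus
\[ y^{-g}(\dd x)^{\otimes g(g+1)/2}=y^{g(g-1)/2}\,\eta^{\otimes g(g+1)/2}\,. \]
The Wronskian of an $R$-basis of $H^0(X,\omega)$ is $t^{-\ell}$ times this, up to a
unit of $R$. Removing the horizontal part $\binom g2\sum_iP_i$ from its divisor
leaves $E=\binom{g+1}2\kappa-\binom g2p-\ell X_k$. Since $(X_k,\kappa)=2g-2$, we get
\begin{equation} \label{wronskian}
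4(E,\omega)=2g(g+1)\kappa^2-2g(g-1)(\kappa,p)-8(g-1)\ell\,.
\end{equation}

The terms with $(\kappa,p)$ cancel in the sum of \eqref{phi} and \eqref{wronskian}.
So the right hand side of the formula in Theorem \ref{main} is
\[ (2g-1)(g+1)(\kappa^2+\delta)+(g-1)^2\nu-8(g-1)\ell\,. \]
By Proposition \ref{noether} this equals
\[ (3g^2-g)\nu+(24g^2+4g-4)\ell=(3g-1)\bigl(g\nu+(8g+4)\ell\bigr)\,, \]
which is $(3g-1)d$ by \eqref{defd}. \qed

\subsection{Example}

We illustrate the relations in a case with $G_0\neq0$. Let $R$ be the completed
strict henselisation of $\zz_2$, and take $g=2$ and
\[ f(x)=(x-1)(x-5)(x-4)(x-16)(x-64)(x-320)\,. \]
Then $v(\disc f)=48$, so $\nu=36$. The substitution $y=x^2(x-1)(1+2s)$ and the
substitution $x=64x'$, $y=2^9(x'-1)(1+2s)$ lead modulo~$2$ to the elliptic curves
\[ s^2+s=\frac1x+\frac1{x-1}\,,\qquad s^2+s=1+x'+\frac1{x'-1}\,. \]
The fiber $X_k$ is a chain $A_0,A_1,A_2,A_3$ with these two curves at its ends, and
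$\delta=m=3$. Along the $A_j$ the function $x$ has orders $0,2,4,6$, and $y$ has
orders $0,4,7,9$. One finds
\[ \kappa=H-A_1-2A_2-3A_3\,,\qquad G_0=A_1+A_2\,,\qquad\gamma=3\kappa\,,\qquad
\kappa^2=-3\,. \]
The differentials $8\eta$ and $x\eta$ form a basis of $H^0(X,\omega)$, so $\ell=-3$
and $d=12$. The relations \eqref{adjG}, \eqref{hurwitz} and \eqref{hodge} become
$12\kappa^2=-36$, $4\kappa^2=-12$ and $-12=3\kappa^2-3$. Moreover
$E=3A_0+4A_1+4A_2+3A_3$, so that $(E,\omega)=6$, and $\Phi_{P_i}^2=-3$ for all $i$.
Theorem \ref{main} reads $5\cdot12=9+27+24$.

\end{document}
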